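\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\re}{Re}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\eps}{\varepsilon}

\title{On the Homotopy and Cohomology of Fano Varieties of Linear Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X\subset\PP^n$ be cut out by $s$ forms, let $F_r(X)\subset G(r+1,n+1)$ be its Fano scheme of $r$-planes, and let $\delta$ be the expected dimension of $F_r(X)$. We prove that the pair $(G(r+1,n+1),F_r(X))$ is $\min(\delta,n-2r-s)$-connected, with no hypothesis on $X$. This answers a question of Debarre and Manivel and strengthens Diamond's theorem on integral cohomology. The bound is optimal for every nonlinear multidegree. We then go past it. For general $X$, we determine the rational Hodge structure of $F_r(X)$ in \emph{every} degree below $\delta$, and show that the variety of lines has torsion-free cohomology. Varieties of planes, in contrast, can have torsion below the middle degree.
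\end{abstract}

\section{Introduction}

Debarre and Manivel \cite[Thm.~3.4]{DM} proved a weak Lefschetz theorem for the Fano scheme $F=F_r(X)$ of a complete intersection $X\subset\PP^n$. When $F$ is smooth of the expected dimension $\delta$, it has the rational cohomology of the Grassmannian $G=G(r+1,n+1)$ in degrees below a constant $\delta_-\le\delta$. Diamond \cite[Thm.~1.1]{Dia} proved the same over $\ZZ$, for arbitrary $X$. Two questions remain. The first, asked in \cite[Rem.~3.2.~3)]{DM} and left open in \cite{Dia}, is whether $\pi_i(G,F)=0$ for each $i\le\delta_-$. The second is what happens between the degrees $\delta_-$ and $\delta$. For large $n$ this is a wide gap, since $\delta_-$ is about $n$ and $\delta$ is about $(r+1)n$.

The obstacle in the first question is the fundamental group. Debarre and Manivel show that $F$ is simply connected if it is irreducible of dimension $\delta$ and $n\ge\frac{2}{r+1}\binom{\dd+r}{r}+r+1$ (Proposition~3.1 in the preprint version of \cite{DM}). Under those hypotheses, \cite{Dia} and the Hurewicz theorem give the answer. But $F$ is typically nonempty already for $n$ about half that size. For instance, the inequality never holds for lines on a hypersurface of degree $n$, the case which motivated \cite{Dia}. The homotopy theorems of Lazarsfeld \cite{Laz84} and Okonek \cite{Oko} for ample and $k$-ample globally generated bundles do not reach $\delta_-$ in general either.

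The second question has been answered in special cases. The Hodge structures are known for lines on cubics, by Galkin and Shinder \cite{GS}, and for intersections of two quadrics, by Chen, Vilonen and Xue \cite{CVX} and Belmans et al.\ \cite{Bel}. The variety of lines is known to have torsion-free cohomology for cubics (see \cite[Ch.~2]{Huy}) and, by Ji and Suzuki \cite{JS}, for intersections of two quadrics. For Fano complete intersections, Shimada \cite{Shi} and Voisin \cite{Voi} prove that the cylinder map of the family of lines is surjective.

We use the construction which Diamond adapted from Tu \cite{Tu}: an affine bundle over $G-F$ maps properly to an affine variety, which is stratified by apolarity. To reach homotopy groups, we apply Morse theory to a distance function on this bundle, in the manner of Andreotti and Frankel \cite{AF}. The function is degenerate, and the main point is to bound the null spaces of its Hessians. The resulting estimate has the same shape as the one in Goresky and MacPherson's Lefschetz theorem with large fibers \cite[Part~II]{GM}. To pass $\delta_-$, we compute the contribution of each stratum in terms of the Fano schemes of smaller subspaces.

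\paragraph{Our results.}
We work over $\mathbb C$. Fix a vector space $V$ of dimension $n+1$, an integer $r\ge0$, positive degrees $\dd=(d_1,\dots,d_s)$, and $\ff\in\Sym^\dd V^*=\bigoplus_i\Sym^{d_i}V^*$, with zero scheme $X\subset\PP^n$. Following \cite{DM}, we write $\binom{\dd+a}{b}=\sum_i\binom{d_i+a}{b}$ and
\[
\delta=(r+1)(n-r)-\binom{\dd+r}{r},\qquad \delta_-=\min(\delta,\,n-2r-s).
\]
We assume throughout that $\delta_-\ge0$; otherwise $F$ is empty for general $\ff$ \cite[Thm.~2.1]{DM}.

\begin{theorem}\label{main}
For each $\ff$, the pair $(G,F)$ is $\delta_-$-connected: $F$ is nonempty and $\pi_i(G,F)=0$ for $1\le i\le\delta_-$. If some $d_i>1$ and $\ff$ is general, then $(G,F)$ is not $(\delta_-+1)$-connected.
\end{theorem}

In particular, $F$ is simply connected whenever $\delta_-\ge2$, even if it is singular or of excess dimension.

For $r\ge1$, put
\[
\delta'=\min\Big(\delta,\ 2(n-2r+1)-\sum_i(d_i+1)\Big).
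\]
Then $\delta'\ge\delta_-$. For large $n$, $\delta'$ is about $2\delta_-$, and for lines $\delta'=\delta$. Let $P$ be the variety of pairs consisting of an $r$-plane and a point on it, and let $P_X\subset P$ be the locus where the point lies in $X$. By Leray--Hirsch, $H^*(P,P_X)\cong H^*(\PP^n,X)\otimes H^*(G(r,n))$.

\begin{theorem}\label{integral}
Let $r\ge1$.
\begin{enumerate}
\item[(a)] For each $\ff$, the Gysin map $H^{i+2r}(P,P_X)\to H^i(G,F)$, with coefficients in $\ZZ$ or in a field, is bijective for $i\le\delta'$ and injective for $i=\delta'+1$.
\item[(b)] If $X$ is smooth of dimension $n-s$, then $H^i(F;\ZZ)$ is torsion-free for $i\le\delta'$, and
\[ b_i(F)=b_i(G)+b_{i+2r}(P_X)-b_{i+2r}(P)\qquad\text{for } i<\delta'.\]
If moreover $r=1$ and $F$ is smooth of dimension $\delta$, then all of $H^*(F;\ZZ)$ is torsion-free.
\end{enumerate}
\end{theorem}

Over $\QQ$, we cover the whole range for every $r$. In the Grothendieck ring of polarizable Hodge structures, write $\LL=[\QQ(-1)]$, and let $\binom{a}{b}_\LL=[H^*(G(b,a))]$ be the Gaussian binomial coefficient. Let $F_{-1}(X)$ be a point.

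\begin{theorem}\label{hodge}
Suppose that $F_j(X)$ is smooth for $0\le j<r$. For each $i<\delta$, $H^i(F_r(X);\QQ)$ is pure of weight $i$, and its class is the weight-$i$ part of
\[
\sum_{k=1}^{r+1}(-1)^{k-1}\,\LL^{-k(2r+1-k)/2}\binom{n-r+k}{k}_{\LL}\,[H^*(F_{r-k}(X);\QQ)].
\]
\end{theorem}

Nothing is assumed about $F_r(X)$ itself. Polarizable Hodge structures are semisimple, so the class determines $H^i(F_r(X);\QQ)$ up to isomorphism. For general $\ff$, the theorem yields all the Hodge numbers of $F_r(X)$ by induction on $r$. Duality gives those above the middle degree, and Riemann--Roch for $\chi(\Omega^p)$ then gives the middle ones.

One would like torsion-freeness to hold in the whole range too. It does not. Write $\sigma_\lambda$ for the Schubert classes.

\begin{theorem}\label{torsion}
Let $n\ge8$ be even, and let $X\subset\PP^n$ be a smooth cubic hypersurface. The class
\[
\tau=\sum_{j=1}^{n/2-1}\frac{(-2)^j-(-2)^{n-1-j}}{2}\,\sigma_{n-3-j,\,j-1}
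\]
restricts to an element of order exactly $2$ in $H^{2n-8}(F_2(X);\ZZ)$.
\end{theorem}

Here $\delta'=2n-10$ and $\delta=3n-16$, so torsion appears two degrees past the range of Theorem~\ref{integral}. For $r\ge2$, we do not determine all of the torsion between $\delta'$ and $\delta$.

\section{The Approach of Tu and Diamond}

We recall the construction of \cite{Tu,Dia} in affine form, and for all subspace dimensions at once. We assume $\ff\ne0$, since otherwise $F=G$. For $0\le j\le r$, put
\[
G_j=G(j+1,n+1),\qquad F_j=F_j(X),\qquad U_j=G_j-F_j .
\]
Write $U=U_r$ and $N=\dim G$, and let $S$ be the tautological sub-bundle on $G$.

Put $W=\Sym^\dd V$, and view $\ff$ as a linear form on $W$. A subspace $\Lambda\in G_j$ lies in $F_j$ exactly when this form vanishes on $\Sym^\dd\Lambda$. Each $\ell\in V^*$ acts on $W$ as a directional derivative $\varphi\mapsto\ell\circ\varphi$. Let $M(\varphi)\subset V$ be the annihilator of $\{\ell:\ell\circ\varphi=0\}$. By \cite[Lem.~3.1]{Dia},
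\begin{equation}\label{apolar}
\varphi\in\Sym^\dd\Lambda\iff M(\varphi)\subset\Lambda .
\end{equation}
Define
\[
T_j=\{(\Lambda,\varphi)\in G_j\times W:\ \varphi\in\Sym^\dd\Lambda,\ \ff(\varphi)=1\}.
\]
This is an affine-space bundle over $U_j$. It is smooth of dimension $D_j=\dim G_j+\binom{\dd+j}{j}-1$. The projection $h_j:T_j\to W$ is proper, and by \eqref{apolar} its image is
\[
Y_j=\{\varphi\in W:\ \ff(\varphi)=1,\ \dim M(\varphi)\le j+1\}.
\]
So $Y_j$ is affine, of dimension at most $D_j$. (Our $Y_j$ is the $Y_{r-j}$ of \cite{Dia}.) We set $Y_{-1}=\varnothing$, $T=T_r$, $h=h_r$, $D=D_r$ and $Z_j=h^{-1}(Y_j)$. Finally, put
\[
\kappa_j=(r-j)(n-r),\qquad \eps_j=(j+1)(n-2r+j)-\binom{\dd+j}{j}.
\]
Then $\eps_0=n-2r-s$, $\eps_r=\delta$, $\delta'=\min(\eps_1,\eps_r)$, and
\begin{equation}\label{count}
D_j+2\kappa_j=2N-\eps_j-1 .
\end{equation}

The next lemma is essentially \cite[(2.9)]{DM}.

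\begin{lemma}\label{concave}
The sequence $\eps_0,\dots,\eps_r$ is increasing if $\sum_i(d_i-1)\le1$, and concave otherwise. Hence $\eps_j\ge\delta_-$ for all $j$, and $\eps_j\ge\delta'$ for $j\ge1$.
\end{lemma}
\begin{proof}
For $j\ge1$, we have $\eps_j-\eps_{j-1}=n-2r+2j-\binom{\dd+j-1}{j}$. If $\sum_i(d_i-1)\le1$, this is at least $\eps_0+j>0$. The second difference at $j$ is $2-\sum_i\binom{d_i+j-1}{j+1}$. The summand is $0$ if $d_i=1$, is $1$ if $d_i=2$, and is at least $3$ if $d_i\ge3$. So the second difference is nonpositive when $\sum_i(d_i-1)\ge2$.
\end{proof}

We need an infinitesimal version of Diamond's description of the fibers of $h$.

\begin{lemma}\label{strata}
The stratum $Z_j-Z_{j-1}$ is a $G(r-j,n-j)$-bundle over $Y_j-Y_{j-1}$. If nonempty, it is a complex submanifold of $T$ of dimension $D_j+\kappa_j$. At each of its points, $\ker dh$ is the tangent space to the fiber, and has dimension $\kappa_j$.
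\end{lemma}
\begin{proof}
On $Y_j-Y_{j-1}$, the linear map $\ell\mapsto\ell\circ\varphi$ has constant rank, so $\varphi\mapsto M(\varphi)$ is a morphism to $G_j$. It identifies $Y_j-Y_{j-1}$ with an open subset of $T_j$. By \eqref{apolar}, $Z_j-Z_{j-1}$ is the Grassmann bundle of the subspaces $\Lambda/M(\varphi)\subset V/M(\varphi)$. This gives the first two claims.

Let $(\Lambda_t,\varphi_t)$ be an arc in $T$ through $(\Lambda,\varphi)$, with velocity $(u,0)$, where $u\in\Hom(\Lambda,V/\Lambda)$. Extend any $\ell\in\Lambda^\perp$ to an arc $\ell_t\in\Lambda_t^\perp$. Differentiating $\ell_t\circ\varphi_t=0$ gives $\dot\ell\circ\varphi=0$, so $\dot\ell$ vanishes on $M(\varphi)$. The restriction of $\dot\ell$ to $\Lambda$ is the composite $-\ell u$, and $\ell$ was arbitrary. Thus $u\in\Hom(\Lambda/M(\varphi),V/\Lambda)$, which is the tangent space to the fiber. The reverse inclusion is clear.
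\end{proof}

\section{Main Result}

In this section we prove the first assertion of Theorem~\ref{main}. Fix a Hermitian inner product on $W$. For $a\in W$, define the proper function
\[
\rho_a:T\to\mathbb R,\qquad \rho_a(t)=\|h(t)-a\|^2 .
\]
It is constant on the fibers of $h$, so we cannot expect to make it a Morse function by varying $a$. We can still control its Hessians.

\begin{proposition}\label{hessian}
For almost every $a\in W$, the following holds for all $j$. If $t\in Z_j-Z_{j-1}$ is a critical point of $\rho_a$, then each real subspace on which the Hessian of $\rho_a$ at $t$ is negative semidefinite has dimension at most $D_j+2\kappa_j$.
\end{proposition}
\begin{proof}
A point $t$ is critical for $\rho_a$ exactly when $h(t)-a$ is orthogonal to the image of $dh_t$. By Lemma~\ref{strata}, $dh$ has constant rank $D-\kappa_j$ along $Z_j-Z_{j-1}$. Hence
\[
C_j=\{(t,a)\in(Z_j-Z_{j-1})\times W:\ t\text{ is a critical point of }\rho_a\text{ on }T\}
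\]
is a smooth manifold. By Sard's theorem, almost every $a$ is a regular value of each projection $C_j\to W$. Fix such an $a$, and a point $(t,a)\in C_j$.

Let $\Theta$ be the tangent space of $T$ at $t$, and $\Theta'\subset\Theta$ that of $Z_j-Z_{j-1}$. In holomorphic coordinates at $t$, the Hessian is
\begin{equation}\label{Q}
Q(v,w)=2\re\langle dh(v),dh(w)\rangle+2\re\langle d^2h(v,w),\,h(t)-a\rangle ,
\end{equation}
where $d^2h$ is symmetric and complex bilinear. Let $K\subset\Theta$ be the null space of $Q$.

By regularity, each $b\in W$ lifts to a tangent vector $(v_b,b)$ of $C_j$, with $v_b\in\Theta'$. Differentiating the equation $d\rho_a=0$ along this vector gives
\begin{equation}\label{lift}
Q(v_b,w)=2\re\langle b,dh(w)\rangle\qquad\text{for all }w\in\Theta .
\end{equation}
We draw three conclusions.

First, if $w\in K$, then the right side of \eqref{lift} vanishes for every $b$, so $dh(w)=0$. Therefore $K\subset\ker dh\subset\Theta'$, by Lemma~\ref{strata}.

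Second, let $J$ be multiplication by $\sqrt{-1}$. For $w\in\ker dh$, formula \eqref{Q} gives $Q(Jw,v)=Q(w,Jv)$. So $K$ is a complex subspace, of complex dimension $k$, say.

Third, the map $\Theta'\to\Hom_{\mathbb R}(\Theta,\mathbb R)$, $v\mapsto Q(v,\cdot)$, has kernel $K$. By \eqref{lift}, its image contains a space of real dimension $2(D-\kappa_j)$. Hence
\[
k\le(D_j+\kappa_j)-(D-\kappa_j)=D_j+2\kappa_j-D .
\]

Now $Q$ induces a nondegenerate form on the complex vector space $\Theta/K$. By \eqref{Q}, $Q(v,v)+Q(Jv,Jv)=4\|dh(v)\|^2\ge0$. So $J$ carries each negative definite subspace of $\Theta/K$ to a positive definite one. It follows that $Q$ is positive definite on a subspace of real dimension at least $D-k$. A negative semidefinite subspace of $\Theta$ meets it trivially, and so has dimension at most $2D-(D-k)=D+k\le D_j+2\kappa_j$.
\end{proof}

We now transfer this estimate to the Grassmannian.

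\begin{proposition}\label{exhaustion}
There is a smooth proper function $g:U\to[0,\infty)$ whose Hessian has at least $\delta_-+1$ positive eigenvalues at each critical point.
\end{proposition}
\begin{proof}
Take $a$ as in Proposition~\ref{hessian}. Each fiber of $T\to U$ is an affine subspace of $W$, and has a unique point nearest to $a$. These points form a smooth section $\gamma:U\to T$. Put $g=\rho_a\circ\gamma$. The set $\{g\le c\}$ is the image of the compact set $\{\rho_a\le c\}$, so $g$ is proper.

Along $\gamma$, the derivative of $\rho_a$ vanishes in the directions of the fibers of $T\to U$. So if $\Lambda$ is critical for $g$, then $\gamma(\Lambda)$ is critical for $\rho_a$. The Hessian of $g$ is then the pullback of the Hessian of $\rho_a$ under the injection $d\gamma$. By Proposition~\ref{hessian}, \eqref{count} and Lemma~\ref{concave}, it has at most $2N-\delta_--1$ nonpositive eigenvalues.
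\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{main}]
The pair $(G,F)$ is triangulable, so $F$ is a strong deformation retract of an open neighborhood $R$. Choose a regular value $c$ of $g$ that exceeds the maximum of $g$ on the compact set $G-R$. Then $O=G-\{g<c\}$ satisfies $F\subset O\subset R$.

On the compact manifold with boundary $\{g\le c\}$, approximate $g$ in the $C^2$ topology by a Morse function $g'$ that agrees with $g$ near the boundary \cite[\S2]{Mil}. The critical points of $g'$ are close to those of $g$, and having $\delta_-+1$ positive eigenvalues is an open condition. So every critical point of $-g'$ has index at least $\delta_-+1$. Up to homotopy, $G$ is therefore obtained from $O$ by attaching cells of dimension at least $\delta_-+1$.

In particular $O$, and hence $F$, is nonempty. For $i\le\delta_-$, each map $(B^i,\partial B^i)\to(G,F)$ is homotopic, relative to $\partial B^i$, to a map into $O$. The retraction of $R$ deforms it further into $F$.
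\end{proof}

\begin{remark}
Suppose that $r\ge1$, that all $d_i\ge2$, and that $\delta\ge2$. Then $F$ is simply connected unless $\eps_0\in\{0,1\}$. In that case,
\[
2\le\delta=(r+1)(r+\eps_0)-\sum_i\left(\binom{d_i+r}{r}-r-1\right).
\]
A quadric contributes $r(r+1)/2$ to the sum, and a cubic contributes $r(r+1)(r+5)/6$. The only solutions are a single quadric, two quadrics in $\PP^{2r+3}$, lines on cubic threefolds, and planes on cubic fivefolds. For general $\ff$, the last three have $b_1(F)>0$ (see \cite{CZ}).
\end{remark}

\section{Beyond the Range of Debarre and Manivel}

We start from a relative form of Tu's comparison lemma \cite[Lem.~3.6]{Tu}. Its proof uses Artin's vanishing theorem: a constructible sheaf on an affine variety of dimension $m$ has no cohomology in degrees above $m$ \cite[Thm.~3.1.13]{Laz04}.

\begin{lemma}\label{relative}
For $0\le j\le r$, there is an isomorphism
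\[
H^*(Z_j,Z_{j-1};\ZZ)\cong H^*(Y_j,Y_{j-1};\ZZ)\otimes H^*(G(r-j,n-j);\ZZ)
\]
which respects mixed Hodge structures. With any coefficients, the homology and cohomology of $(Z_j,Z_{j-1})$ vanish in degrees $q\ge2N-\eps_j$.
\end{lemma}
\begin{proof}
The classes $\sigma_\lambda\in H^*(G)$, with $\lambda$ in the $(r-j)\times(n-r)$ box, restrict to a basis of the cohomology of each fiber of $h$ over $Y_j-Y_{j-1}$. They define a morphism $\bigoplus_\lambda\ZZ[-2|\lambda|]\to Rh_*\ZZ$ on $Y_j$, which is an isomorphism over $Y_j-Y_{j-1}$. Let $\iota$ be the inclusion of this open set in $Y_j$. Tensoring with $\iota_!\ZZ$ and taking hypercohomology gives the stated isomorphism, by proper base change. It is given by pullback and cup product with algebraic classes, so it respects mixed Hodge structures.

By Artin's theorem, $H^q(Y_j,Y_{j-1};\ZZ)=H^q(Y_j,\iota_!\ZZ)$ vanishes for $q>D_j$. So $H^q(Z_j,Z_{j-1};\ZZ)=0$ for $q>D_j+2\kappa_j=2N-\eps_j-1$. All these groups are finitely generated, and the universal coefficient theorem gives the rest.
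\end{proof}

We use Lefschetz duality in the form $H^i(B,B')\cong H_{2\dim B-i}(B-B')$, for $B$ a smooth projective variety and $B'$ a closed subvariety. We also use the Gysin formula of J\'ozefiak, Lascoux and Pragacz \cite[\S4.1]{FP}. If $p$ is the bundle of $a$-dimensional subspaces $M$ in a vector bundle $S$ of rank $a+b$, then
\begin{equation}\label{gysin}
p_*\big(s_\mu(M^*)\,s_\lambda((S/M)^*)\big)=s_{(\mu_1-b,\dots,\mu_a-b,\lambda_1,\dots,\lambda_b)}(S^*).
\end{equation}
Here the Schur polynomial on the right is defined by the Jacobi--Trudi determinant. On a Grassmannian, $\sigma_\lambda=s_\lambda(S^*)$.

\begin{proof}[Proof of Theorem~\ref{integral}]
(a) Write points of $P$ as flags $L\subset\Lambda$, and let $p:P\to G$ be the projection. The map $(\Lambda,\varphi)\mapsto(M(\varphi),\Lambda)$ makes $Z_0$ an affine-space bundle over $P-P_X$. Thus $H_q(Z_0)\to H_q(T)$ is identified with $p_*:H_q(P-P_X)\to H_q(U)$. By Lemmas~\ref{relative} and~\ref{concave}, $H_q(T,Z_0)=0$ for $q\ge2N-\delta'$. So $p_*$ is bijective for $q\ge2N-\delta'$ and injective for $q=2N-\delta'-1$. Since $\dim P=N+r$, Lefschetz duality turns this into (a).

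(b) Take coefficients in an arbitrary field, and consider
\[
\alpha_i:H^{i+2r}(P,P_X)\to H^{i+2r}(P),\qquad \beta_i:H^i(G,F)\to H^i(G).
\]
For $i\le\delta'$, part (a) identifies $\beta_i$ with $p_*\alpha_i$. We claim that $p_*$ is injective on the image of $\alpha_i$ in this range.

Let $x$ be the hyperplane class of $\PP^n$. By Leray--Hirsch, the image of $\alpha_i$ has a basis of classes $x^bs_\lambda((S/L)^*)$. Here $b\le n$, $x^b|_X=0$, $\lambda$ lies in the $r\times(n-r)$ box, and $b-r+|\lambda|=i/2$. By the weak Lefschetz theorem, $x^b|_X=0$ forces $2b\ge n-s+1$. Also $i\le\eps_1\le2\eps_0+2$. Hence
\[
2(b-r)\ge\eps_0+1\ge i/2=b-r+|\lambda| ,
\]
and so $b-r\ge\lambda_1$. By \eqref{gysin}, $p_*$ sends our basis to the distinct Schubert classes $\sigma_{(b-r,\lambda)}$. This proves the claim.

Therefore $\alpha_i$ and $\beta_i$ have the same rank and the same nullity for $i\le\delta'$. The two long exact sequences give
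\begin{align*}
\dim H^i(F)&=b_i(G)-\rank\beta_i+\dim\ker\beta_{i+1},\\
\dim H^{i+2r}(P_X)&=b_{i+2r}(P)-\rank\alpha_i+\dim\ker\alpha_{i+1}.
\end{align*}
Subtracting proves the formula for $b_i(F)$, $i<\delta'$, over every field. The smooth complete intersection $X$ has torsion-free cohomology, and hence so does $P_X$. So these Betti numbers of $F$ do not depend on the field. Thus $H_i(F;\ZZ)$ is torsion-free for $i<\delta'$, and $H^i(F;\ZZ)$ is torsion-free for $i\le\delta'$. If $r=1$, then $\delta'=\delta$, and for $F$ smooth of dimension $\delta$, Poincar\'e duality covers the degrees above $\delta$.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{main}]
For general $\ff$, Bertini's theorem shows that $X$ and $F$ are smooth, of dimensions $m=n-s$ and $\delta$. It suffices to find coefficients for which $H^{\delta_-+1}(G,F)\ne0$.

Suppose first that $\eps_0\le\delta$. Take coefficients in $\mathbb F_\ell$, for a prime $\ell$ dividing $\deg X$. We claim that $H^{m+1}(\PP^n,X)\ne0$. If it vanished, then together with weak Lefschetz we would have, for $b=\lceil m/2\rceil$, that $x^b|_X\ne0$ and that $x^{m-b}$ spans $H^{2m-2b}(X)$. This contradicts Poincar\'e duality, because $\int_Xx^m=0$. The claim settles the case $r=0$. For $r\ge1$, it gives $H^{m+1}(P,P_X)\ne0$. Since $\eps_0\le\delta'$, this group injects into $H^{\eps_0+1}(G,F)$ by Theorem~\ref{integral}(a).

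Suppose next that $\delta<\eps_0$. Then $r\ge1$, and $\sum_i(d_i-1)\ge2$ by Lemma~\ref{concave}. The inequality $\delta<\eps_0$ rearranges to
\[
n+1<r+\frac1r\left(\binom{\dd+r}{r}-s\right).
\]
On the other hand,
\[
\binom{\dd+r}{r+1}-\frac1r\left(\binom{\dd+r}{r}-s\right)=\sum_{i=1}^s\sum_{t=1}^{d_i}\Big(1-\frac1t\Big)\binom{t+r-1}{r}\ge r+1,
\]
since at least two terms have $t\ge2$. By adjunction, $K_F=\mathcal O_F\big(\binom{\dd+r}{r+1}-n-1\big)$, so $K_F$ is very ample. If $\delta>0$, then $H^{\delta,0}(F)\ne0$, and $H^\delta(G;\QQ)\to H^\delta(F;\QQ)$ is not surjective. If $\delta=0$, the number of points of $F$ is the degree of the top Chern class of $\Sym^\dd S^*$. This class is divisible by each $d_i$, so $F$ has more than one point, and again the restriction is not surjective.
\end{proof}

We turn to Theorem~\ref{hodge}. We use rational coefficients and the standard properties of mixed Hodge structures \cite{PS}. The class of a mixed Hodge structure is the sum of the classes of its weight-graded pieces. For a variety or a pair, $\chi$ denotes $\sum_q(-1)^q[H^q]$.

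\begin{lemma}\label{weights}
If $F_0,\dots,F_{r-1}$ are smooth, then $H^q(Z_{r-1})$ has weights at most $q+1$, for each $q$.
\end{lemma}
\begin{proof}
Let $j<r$. The group $H^i(G_j,F_j)$ has weights $i-1$ and $i$. By duality, $H^q(T_j)=H^q(U_j)$ has weights $q$ and $q+1$.

We show by induction on $j<r$ that $H^q(Y_j,Y_{j-1})$ has weights at most $q+1$ for all $q$. Put $Z'=h_j^{-1}(Y_{j-1})$. By the inductive hypothesis and Lemma~\ref{relative}, applied with $j$ in place of $r$, the group $H^q(Z')$ has weights at most $q+1$. The same lemma gives $H^q(Y_j,Y_{j-1})\cong H^q(T_j,Z')$. The exact sequence $H^{q-1}(Z')\to H^q(T_j,Z')\to H^q(T_j)$ completes the induction. A last application of Lemma~\ref{relative} gives the bound for $Z_{r-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hodge}]
Put $u_j=\chi(U_j)$ and $y_j=\chi(Y_j,Y_{j-1})$. Lemma~\ref{relative}, applied to each $T_j$, gives $u_j=\sum_{l=0}^j\binom{n-l}{j-l}_\LL y_l$. For $-1\le l<r$, the $q$-binomial theorem gives
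\begin{equation}\label{inversion}
\sum_{k=0}^{r-l}(-1)^k\LL^{\binom k2}\binom{n-r+k}{k}_\LL\binom{n-l}{r-k-l}_\LL=\binom{n-l}{r-l}_\LL\sum_{k=0}^{r-l}(-1)^k\LL^{\binom k2}\binom{r-l}{k}_\LL=0 .
\end{equation}
Hence $y_r=\sum_{k=0}^r(-1)^k\LL^{\binom k2}\binom{n-r+k}{k}_\LL u_{r-k}$, and
\begin{equation}\label{Z}
\chi(Z_{r-1})=u_r-y_r=\sum_{k=1}^r(-1)^{k-1}\LL^{\binom k2}\binom{n-r+k}{k}_\LL u_{r-k}.
\end{equation}

We dualize this identity. Put $E^i=H^{2N-i}(Z_{r-1})^\vee(-N)$, and let $c_k$ be the coefficient of $[H^*(F_{r-k})]$ in the statement of the theorem. We have
\[
u_j^\vee=\LL^{-\dim G_j}\big(\chi(G_j)-\chi(F_j)\big),\qquad \binom{n-r+k}{k}_\LL^\vee=\LL^{-k(n-r)}\binom{n-r+k}{k}_\LL ,
\]
and $N-\dim G_{r-k}-k(n-r)-\binom k2=-k(2r+1-k)/2$. So \eqref{Z} becomes
\[
\sum_i(-1)^i[E^i]=\sum_{k=1}^rc_k\big(\chi(G_{r-k})-\chi(F_{r-k})\big).
\]
In the same way, the case $l=-1$ of \eqref{inversion} becomes $\chi(G)=\sum_{k=1}^{r+1}c_k\,\chi(G_{r-k})$, where $G_{-1}=F_{-1}$ is a point. Subtracting, we get
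\begin{equation}\label{euler}
\chi(G)-\sum_i(-1)^i[E^i]=\sum_{k=1}^{r+1}c_k\,\chi(F_{r-k}).
\end{equation}

By Lemma~\ref{weights}, $E^i$ has weights at least $i-1$. By Lemma~\ref{relative} with $j=r$ and duality, $E^i\cong H^i(G,F)$ for $i\le\delta$. For these $i$, the weights of $E^i$ are also at most $i$.

Fix $w<\delta$. The exact sequence $H^w(G)\to H^w(F)\to E^{w+1}$ shows that $H^w(F)$ has weights at least $w$. Since $F$ is projective, $H^w(F)$ is pure. The weight-$w$ part of the long exact sequence of $(G,F)$ is
\[
0\to\Gr^W_wE^w\to H^w(G)\to H^w(F)\to\Gr^W_wE^{w+1}\to0 .
\]
By the weight bounds, no other $E^i$ has a piece of weight $w$. So the weight-$w$ part of the left side of \eqref{euler} is $(-1)^w[H^w(F)]$. Each $F_{r-k}$ has pure cohomology and $\LL$ has even weight, so the weight-$w$ part of the right side is $(-1)^w$ times the class in the theorem.
\end{proof}

\begin{example}
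For a smooth cubic fourfold, the formula is $\LL^{-1}\big(\binom51_\LL[H^*(X)]-\binom62_\LL\big)$. Its weight-$2$ part has dimension $25-2=23$, the second Betti number of the variety of lines. For planes on a smooth intersection of two quadrics in $\PP^7$, it gives $b_2=20-9+4=15$, as it must for an abelian threefold. Both degrees lie outside the range in which \cite{DM,Dia} compute the cohomology.
\end{example}

\section{Torsion}

We now prove Theorem~\ref{torsion}. Thus $r=2$, $n\ge8$ is even, and $X$ is a smooth cubic. The variety $F_1$ is smooth of dimension $2n-6$ \cite{AK}. Let $A=\ZZ_{(2)}$ be the localization of $\ZZ$ at $2$. Put
\[
a_j=(-2)^j-(-2)^{n-1-j},\qquad \xi=\sum_{j=0}^{n/2-1}a_j\,\sigma_{n-2-j,\,j}\in H^{2n-4}(G_1;\ZZ).
\]
The coefficient $a_0$ is odd, and the other coefficients of $\xi$ are even. We will see that $\xi$ is the first relation among Schubert classes on $F_1$, and that it induces the relation $2\tau$ on $F_2$.

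\begin{lemma}\label{lines}
The class $\xi$ restricts to zero in $H^{2n-4}(F_1;\ZZ)$. The kernel of $H^{2t}(G_1;A)\to H^{2t}(F_1;A)$ is zero for $t<n-2$, and is $A\xi$ for $t=n-2$.
\end{lemma}
\begin{proof}
Let $x,y$ be the Chern roots of the dual tautological bundle on $G_1$. Multiplication by $x-y$ identifies $H^*(G_1)$ with the antisymmetric polynomials modulo $(x^{n+1},y^{n+1})$. It sends $\sigma_{a,b}$ to $x^{a+1}y^b-x^by^{a+1}$.

Let $t\le n-2$, and represent a class in the kernel by $\sum_{j=0}^{t+1}e_jx^{t+1-j}y^j$. This class is killed by $[F_1]=9xy(2x^2+5xy+2y^2)$. Setting $e_{-1}=e_{t+2}=0$, we get
\[
2e_j+5e_{j-1}+2e_{j-2}=0\qquad\text{for }\max(1,t+4-n)\le j\le\min(t+2,n-1).
\]
The characteristic roots are $-2$ and $-1/2$. If $t\le n-3$, the recurrence holds for $1\le j\le t+2$. Then $e_{-1}=0$ makes $e_j$ proportional to $(-2)^{j+1}-(-2)^{-j-1}$, and $e_{t+2}=0$ forces the class to vanish. If $t=n-2$, the recurrence holds for $2\le j\le n-1$. Together with $e_j=-e_{n-1-j}$, it makes $e_j$ proportional to $a_j$. So the kernel in degree $2n-4$ consists of rational multiples of $\xi$.

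This kernel is nonzero. Indeed, $X$ has the same even Betti numbers as $\PP^n$ below degree $2n$. So Poincar\'e duality and Theorem~\ref{integral}(b), with $r=1$, give
\[
b_{2n-4}(F_1)=b_{2n-8}(F_1)=b_{2n-8}(G_1)=\tfrac n2-1<\tfrac n2=b_{2n-4}(G_1).
\]
By Theorem~\ref{integral}(b) again, $H^*(F_1;\ZZ)$ is torsion-free, so $\xi$ itself restricts to zero. It generates the kernel over $A$ because $a_0$ is odd.
\end{proof}

Let $B$ be the variety of flags $M\subset\Lambda$ with $M\in G_1$ and $\Lambda\in G$. Let $\pi:B\to G_1$ and $p:B\to G$ be the projections. Note that $p^{-1}(F)\subset\pi^{-1}(F_1)$.

\begin{lemma}\label{onto}
For even $i\le\delta$, the Gysin map $H^{i+4}(B,\pi^{-1}(F_1);A)\to H^i(G,F;A)$ is surjective.
\end{lemma}
\begin{proof}
Take coefficients in $A$ and put $q=2N-i$. Let
\[
\tilde Z=\{(M,\Lambda,\varphi):(M,\Lambda)\in B,\ (M,\varphi)\in T_1\}.
\]
This is an affine-space bundle over $\pi^{-1}(U_1)$. By Lefschetz duality, we must show that $H_q(\tilde Z)\to H_q(T)$ is surjective. By Lemma~\ref{relative}, $H_q(Z_1)\to H_q(T)$ is bijective.

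The map $\tilde Z\to Z_1$ is proper, and is an isomorphism over $Z_1-Z_0$. Over $Z_0$ it is the $\PP^1$-bundle $\tilde Z_0=\PP(\Lambda/M(\varphi))$. Hence $H_*(\tilde Z,\tilde Z_0)\cong H_*(Z_1,Z_0)$, and there is an exact sequence
\[
H_q(\tilde Z)\oplus H_q(Z_0)\to H_q(Z_1)\to H_{q-1}(\tilde Z_0).
\]
Since $X$ has odd dimension and odd degree, $H^{2j}(\PP^n;A)\to H^{2j}(X;A)$ is surjective for all $j$. So $H^*(\PP^n,X;A)$, and dually $H_*(\PP^n-X;A)$, vanishes in odd degrees. The space $\tilde Z_0$ is a flag bundle over $Y_0$, which is homotopy equivalent to $\PP^n-X$. Thus $H_{q-1}(\tilde Z_0)=0$. Finally, $H_q(\tilde Z_0)\to H_q(Z_0)$ is surjective, as for any projectivized vector bundle. So $H_q(\tilde Z)\to H_q(Z_1)$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torsion}]
By \eqref{gysin}, $p_*\pi^*\sigma_{a,b}$ equals $\sigma_{a-1,b-1}$ if $b\ge1$, and vanishes if $b=0$. Hence $p_*\pi^*\xi=2\tau$. By Lemma~\ref{lines}, $\pi^*\xi$ vanishes on $p^{-1}(F)$, so $2\tau|_F=0$ in integral cohomology.

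Since $n\ge8$, we have $2n-8\le3n-16=\delta$. By Lemma~\ref{onto}, the kernel of $H^{2n-8}(G;A)\to H^{2n-8}(F;A)$ is the image under $p_*$ of the kernel of
\[
H^{2n-4}(B;A)\to H^{2n-4}(\pi^{-1}(F_1);A).
\]
By the projective bundle formula for $\pi$ and Lemma~\ref{lines}, the latter kernel is $A\,\pi^*\xi$. So the former is $A\cdot2\tau$. As $\tau$ is a nonzero element of a free $A$-module, it does not lie in $A\cdot2\tau$. Therefore $\tau|_F\ne0$.
\end{proof}

\end{document}
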